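# Optimal-Rate Learning of an Unlearnable True Teacher from the Outputs of Mobile Ensemble Teachers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a hierarchical model of on-line learning in which $K$ simple perceptrons keep learning from a true teacher that they cannot represent. A student sees only their inputs and one of their binary outputs per step. In the existing analysis of this model, the student reaches the minimum error of a simple perceptron only transiently. We prove that the same outputs suffice to learn the true teacher itself. For the non-monotonic true teacher in $N$ dimensions, the generalization error after $tN$ examples is $O(1/t)$ for $1\le t\le N$, an order that cannot be improved even with the true labels. This holds for every threshold, including the one at which the ensemble teachers perform at chance level. A simple-perceptron student can therefore converge to its minimum error and remain there. For an arbitrary unlearnable true teacher, we recover the usual Occam bound on the number of examples, up to one logarithmic factor and an additive $O(N)$. These results are proved at finite $N$, without assuming self-averaging.

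**Keywords:** on-line learning, ensemble teachers, generalization error, unlearnable rule, label leakage

## 1. Introduction

A learning machine is often trained on the outputs of other machines, which may be too simple to represent the rule behind the data. It is then natural to ask how much of that rule survives in their outputs, and whether it matters that they are still learning.

Miyoshi and Okada [1] and Urakami, Miyoshi and Okada [2] studied a student supervised by a teacher that moves around a true teacher, and found that the student can outperform its supervisor. Fixed ensembles of teachers were analyzed for the Hebbian and perceptron rules by Utsumi, Miyoshi and Okada [3], and for a rule with a margin by Hara and Miyoshi [4].

Hirama and Hukushima [5] combined the two settings. Their true teacher is a non-monotonic perceptron with threshold $a$, and their ensemble teachers are simple perceptrons that share their inputs with the student. Solving the order-parameter equations numerically at $a=0.5$, they found that the student can reach the fundamental minimum, that is, the smallest error of any simple perceptron. This minimum is positive, and the student subsequently leaves it. They left open both the time of the minimum and a procedure for staying there. For direct learning from the same true teacher, the on-line rules of Inoue, Nishimori and Kabashima [6, 7] approach the fundamental minimum as $t^{-1/2}$ when $a$ is large enough.

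Two other lines of work are related. Gelfand et al. [8] observed that a perceptron with bounded weights reproduces the *linear* input–label correlations of its data; our starting identity (3.1) is a version of their observation. Salem et al. [9] showed empirically that changes in a model's outputs reveal the data used to update it, and Behrens and Zdeborová [10] showed that soft labels reveal memorized examples. These works do not give a learning curve for a rule that the intermediate teacher cannot represent.

In this paper we show that mobile teachers also transmit the *nonlinear* correlations of the true labels, even on small regions of the input space. We use this to construct a student whose error decays to zero as $1/t$. We also show that this order is optimal, and that no student can reach zero error if the teachers are frozen.

Section 2 defines the model. Section 3 solves the Hebbian dynamics and introduces an estimator of the hidden correlations. Section 4 contains the learning results and the lower bounds, and Section 5 concludes. The appendixes derive the statements of Sections 2 and 3.

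## 2. Model

At step $m=0,1,\dots$ an input $\boldsymbol x^m\sim\mathcal N(0,I_N)$ is drawn, and the true teacher gives it a label $o^m=\pm1$. The pairs $(\boldsymbol x^m,o^m)$ are independent and identically distributed. The ensemble teachers $\boldsymbol B_1,\dots,\boldsymbol B_K$ follow the perceptron rule

$$
y_k^m=\operatorname{sgn}(\boldsymbol B_k^m\cdot\boldsymbol x^m),\qquad
f_k^m=\frac{o^m-y_k^m}{2},\qquad
\boldsymbol B_k^{m+1}=\boldsymbol B_k^m+\frac{f_k^m\boldsymbol x^m}{N}. \tag{2.1}
$$

This is the rule of ref. [5], with the inputs multiplied by $\sqrt N$ and the weights divided by $\eta_B\sqrt N$, where $\eta_B$ is the teachers' learning rate.

The student receives $\boldsymbol x^m$ and the output $y^m$ of one uniformly chosen teacher. It never sees $o^m$, the teachers' weights, or the index of the chosen teacher. We put $t=m/N$. Averages are denoted by $\langle\cdot\rangle$, and averages conditional on everything before step $m$ by $\langle\cdot\rangle_m$. The generalization error of a rule $F$ is $\epsilon(F)=\Pr(F(\boldsymbol x)\ne o)$.

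Let $\kappa=\sqrt{2/\pi}$ and $\boldsymbol b=\langle o\boldsymbol x\rangle/\kappa$. Then $|\boldsymbol b|\le1$, with equality only if the true teacher is a simple perceptron. We assume

$$
|\boldsymbol b|\le r_0<1,\qquad 1/N\le|\boldsymbol B_k^0|\le l_0 . \tag{2.2}
$$

The first condition quantifies unlearnability. The second includes the steady state used in ref. [5]. The mean update of a teacher is

$$
\langle f_k^m\boldsymbol x^m\rangle_m=\frac\kappa2\left(\boldsymbol b-\frac{\boldsymbol B_k^m}{|\boldsymbol B_k^m|}\right). \tag{2.3}
$$

The non-monotonic true teacher has a unit weight vector $\boldsymbol A$ and a threshold $0<a<\infty$:

$$
o=\sigma(\boldsymbol A\cdot\boldsymbol x),\qquad
\sigma(v)=\operatorname{sgn}(v-a)-\operatorname{sgn}(v)+\operatorname{sgn}(v+a). \tag{2.4}
$$

In this case $\boldsymbol b=r\boldsymbol A$ with $r=2e^{-a^2/2}-1$. In the steady state of ref. [5], each ensemble teacher has direction cosine $r$ with $\boldsymbol A$, and two different teachers have direction cosine $q>r^2$. At $a_c=\sqrt{2\ln2}$ we have $r=0$, and the teachers' error is $1/2$.

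A simple perceptron with direction cosine $R$ to $\boldsymbol A$ has error $E(R)$, where

$$
E'(R)=\frac{1-2\exp[-a^2/(2(1-R^2))]}{\pi\sqrt{1-R^2}}. \tag{2.5}
$$

The fundamental minimum lies at $R_*=\sqrt{1-a^2/a_c^2}$ for $a<a_2\simeq0.80$, and at $R_*=-1$ for $a\ge a_2$ [6, 7]. (Those papers use the opposite sign for $\sigma$.)

A student with a unit vector $\boldsymbol J$ may instead use the rule $F_{\boldsymbol J}(\boldsymbol x)=\sigma(\boldsymbol J\cdot\boldsymbol x)$. Its error satisfies

$$
c_a|\boldsymbol J-\boldsymbol A|\le\epsilon(F_{\boldsymbol J})\le \tfrac92|\boldsymbol J-\boldsymbol A| \tag{2.6}
$$

with $c_a>0$. Equations (2.5) and (2.6) are derived in Appendix C.

Throughout, $C$ and $c$ are positive constants that may change from line to line. They depend only on $r_0$ and $l_0$, and on $a$ in the case (2.4). The student may use these parameters, but need not know $K$.

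## 3. Order-parameter theory

A bar denotes the average over the $K$ teachers. Define $\tilde o^m=o^m+y^m-\bar y^m$. Then $|\tilde o^m|\le3$, and the mean of $\tilde o^m$ over the choice of teacher is $o^m$. Summing (2.1) over any time interval gives the exact identity

$$
\boldsymbol H=\boldsymbol Y-2N\bigl(\bar{\boldsymbol B}^{\rm end}-\bar{\boldsymbol B}^{\rm start}\bigr),\qquad
\boldsymbol H=\sum y^m\boldsymbol x^m,\quad \boldsymbol Y=\sum\tilde o^m\boldsymbol x^m. \tag{3.1}
$$

We first record the performance of the Hebbian student $\boldsymbol J^{m+1}=\boldsymbol J^m+\eta y^m\boldsymbol x^m/N$, started from a random unit vector. For this calculation only, we adopt the assumptions of ref. [5]: $N\to\infty$, self-averaging, and teachers in their steady state. For $r\ne0$, Appendix C shows that the direction cosine $R_J$ between $\boldsymbol J$ and $\boldsymbol A$ has the sign of $r$ and obeys

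$$
\frac1{R_J^2}-1=\frac{\eta^{-2}+(1+\Delta)t-\Delta\tau(1-e^{-t/\tau})}{\kappa^2r^2t^2}, \tag{3.2}
$$

where $\tau=2|\boldsymbol B_k|/\kappa$ and $\Delta=(1-1/K)(2/\pi)\arccos q$.

For $a<a_2$, the transient minimum found in ref. [5] occurs at the unique time at which (3.2) equals $a^2/(a_c^2-a^2)$. Equation (3.2) also shows that Hebbian learning locates the axis of $\boldsymbol A$ only to an angle of order $t^{-1/2}$. At $a=a_c$, $R_J$ stays zero.

To do better, we estimate the correlation $\langle ho\rangle$ for a general function $h(\boldsymbol x)$. Set

$$
\gamma=\frac{\kappa(1-r_0)}2,\qquad W^2=\max(l_0,4/\gamma)^2+1,\qquad
T=\left\lceil\frac{100(32W+37)}\kappa\right\rceil, \tag{3.3}
$$

and cut time into blocks of $L=TN$ steps. Let $\boldsymbol H_\beta$ be the Hebbian sum in (3.1) over block $\beta$. From $n$ consecutive blocks, containing $M=nL$ examples, the student forms

$$
S(h)=\frac1{NM}\sum_{\beta=1}^n\boldsymbol H_\beta\cdot\sum_{m\in\beta}\bigl[h(\boldsymbol x^m)\boldsymbol x^m-\langle h\boldsymbol x\rangle\bigr]. \tag{3.4}
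$$

Apart from the centering term, this relabels each input $\boldsymbol x^m$ by the field $\boldsymbol H_\beta\cdot\boldsymbol x^m/N$ of its own block. The reason it works is that a mistake displaces a teacher along $\boldsymbol x^m$. The displacement biases later outputs until it has relaxed, and in this way the true label enters $\boldsymbol H_\beta$.

Two lemmas make this precise. They are proved in Appendixes A and B.

**Lemma 1.** *Let $\mathcal G_m$ be the event that, up to step $m\ge1$,*

- *every teacher satisfies $1/N\le|\boldsymbol B_k|\le W$;*
- *every input satisfies $\bigl||\boldsymbol x|^2/N-1\bigr|\le1/T$;*
- *the $L\times N$ input matrix of every complete block has operator norm at most $3\sqrt L$.*

*Then $\Pr(\mathcal G_m)\ge1-CKme^{-cN}$.*

For $p>0$ and $\Lambda\ge1$, call $h$ **$(p,\Lambda)$-admissible** if, for every unit vector $\boldsymbol u$,

$$
\left\langle \mathbf 1_{h\ne0}\exp\left[\frac{h^2}8+\frac{(\boldsymbol u\cdot\boldsymbol x)^2}{8\Lambda^2}\right]\right\rangle\le p . \tag{3.5}
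$$

Thus $p$ measures the size of the region on which $h$ is nonzero.

**Lemma 2.** *Let $h$ be $(p,\Lambda)$-admissible, with $pN\ge C\Lambda^2$. It may depend on the history before the $n$ blocks. Let $m$ be the end of the last block. The probability that $\mathcal G_m$ holds and*

$$
|S(h)-\langle ho\rangle|>\frac{\kappa p}{100} \tag{3.6}
$$

*is at most $CK\exp(-cpM/\Lambda^2)$.*

The essential point is that the error is proportional to $p$, although the block length does not depend on $p$. For $\Lambda=1$, the exponent $pM$ has the same order as in Bernstein's inequality for true labels.

## 4. Results and Discussion

We begin with an arbitrary true teacher satisfying (2.2).

**Theorem 1.** *Let $\mathcal F$ be a finite set of $\pm1$-valued rules, one of which has error at most $\varepsilon$, where $C(\ln N)/N\le\varepsilon\le1/5$. Given $\mathcal F$, $\varepsilon$ and $m\ge CN$ examples, the student can select a rule with error at most $5\varepsilon$, except with probability*

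$$
CK\left\{|\mathcal F|\exp\left[-\frac{c\,\varepsilon m}{\ln(1/\varepsilon)}\right]+me^{-cN}\right\}. \tag{4.1}
$$

*Proof.* We use a standard tournament [11]. Let $F$ and $F'$ disagree with probability $d>4\varepsilon$. Put $h=(F-F')/2$ and $\Lambda^2=\ln(1/\varepsilon)$. Since $\langle e^{(\boldsymbol u\cdot\boldsymbol x)^2/4}\rangle=\sqrt2$, Jensen's inequality conditional on $h\neq0$ bounds the left side of (3.5) by

$$
d\,e^{1/8}(\sqrt2/d)^{1/(2\Lambda^2)}\le d\,e^{5/8}\le2d .
$$

Hence $h$ is $(2d,\Lambda)$-admissible. The lower bound on $\varepsilon$ ensures $2dN\ge C\Lambda^2$.

For such a pair, say that $F$ beats $F'$ if $S(h)>0$, where $S$ uses all complete blocks. The student selects any unbeaten rule.

Let $\epsilon(F_*)\le\varepsilon$, and let $F'$ disagree with $F_*$ with probability $d>4\varepsilon$. For $h=(F_*-F')/2$,

$$
\langle ho\rangle=\epsilon(F')-\epsilon(F_*)\ge d-2\varepsilon>d/2 .
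$$

By Lemmas 1 and 2, except with probability (4.1), $F_*$ beats every such $F'$. Since $S(-h)=-S(h)$, the rule $F_*$ is then unbeaten. Every unbeaten rule disagrees with $F_*$ with probability at most $4\varepsilon$, and so has error at most $5\varepsilon$. ∎

The number of examples required is of order $N+\varepsilon^{-1}\ln(1/\varepsilon)\ln(K|\mathcal F|)$. The Occam bound for true labels is of order $\varepsilon^{-1}\ln|\mathcal F|$. The theorem applies, for example, to parity machines with $\boldsymbol b=0$, for which the mean Hebbian signal of the true labels vanishes.

For the non-monotonic teacher the logarithms can be removed. This is our main result.

**Theorem 2.** *Let the true teacher be (2.4), with any $0<a<\infty$, and put $\hat t=\min(t,N)$. There is a student with unit vectors $\boldsymbol J^m$ such that, for every $\boldsymbol A$ and $K$, with probability at least $1-CKe^{-cN}$,*

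$$
|\boldsymbol J^m-\boldsymbol A|\le\frac C{\hat t},\qquad \epsilon(F_{\boldsymbol J^m})\le\frac C{\hat t}
\qquad\text{for all }m\ge1. \tag{4.2}
$$

*For $a\ne a_c$, it uses $O(N)$ arithmetic operations per example on average, and stores at most one block of inputs.*

*Proof.* We halve the error repeatedly by concentrating on a shrinking band of inputs, as in margin-based active learning [12]. Put $\theta_0=\min(1/10,a/16)$. We may assume that $N$ is large, and we work on the event of Lemma 1.

*Halving step.* Suppose $|\boldsymbol J-\boldsymbol A|\le\theta\le\theta_0$. Let $\Pi$ be the projection orthogonal to $\boldsymbol J$, and put $s=\boldsymbol J\cdot\boldsymbol x$ and $\psi=\mathbf 1_{|s|\le4\theta}$. From $M$ fresh examples the student computes

$$
\boldsymbol S=\frac1{NM}\,\Pi\sum_\beta\Bigl[\sum_{m\in\beta}\psi(\boldsymbol x^m)(\boldsymbol H_\beta\cdot\boldsymbol x^m)\boldsymbol x^m-L\langle\psi\rangle\boldsymbol H_\beta\Bigr],
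\qquad
\boldsymbol J_{\rm new}=\frac{\boldsymbol J-\boldsymbol S/\kappa}{|\boldsymbol J-\boldsymbol S/\kappa|}. \tag{4.3}
$$

For a unit vector $\boldsymbol z\perp\boldsymbol J$ we have $\boldsymbol z\cdot\boldsymbol S=S(h_{\boldsymbol z})$, where $h_{\boldsymbol z}=\psi\,\boldsymbol z\cdot\boldsymbol x$.

For any unit vector $\boldsymbol u$ there is a unit vector $\boldsymbol u'\perp\boldsymbol J$ with $(\boldsymbol u\cdot\boldsymbol x)^2\le s^2+(\boldsymbol u'\cdot\boldsymbol x)^2$. The variables $s$ and $\Pi\boldsymbol x$ are independent, and $\langle\psi\rangle\le4\kappa\theta$. The Cauchy–Schwarz inequality therefore bounds the left side of (3.5), with $\Lambda=1$, by

$$
4\kappa\theta\,e^{2\theta^2}\sqrt2\le5\theta .
$$

So $h_{\boldsymbol z}$ is $(5\theta,1)$-admissible.

The unit sphere has a $\rho$-net of at most $(1+2/\rho)^N$ points, and the length of a vector is at most twice its largest projection on a $1/2$-net [13]. Apply Lemma 2 on a $1/2$-net of the unit sphere orthogonal to $\boldsymbol J$. If $\theta\ge C/N$ and $M=L\lceil C/\theta\rceil$, then except with probability $CKe^{-N}$,

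$$
|\boldsymbol S-\langle\psi\,o\,\Pi\boldsymbol x\rangle|\le\kappa\theta/10 . \tag{4.4}
$$

Put $v=\boldsymbol A\cdot\boldsymbol x$. We have $\sigma'(v)=2\delta(v-a)-2\delta(v)+2\delta(v+a)$. Gaussian integration by parts in the directions orthogonal to $\boldsymbol J$ gives

$$
\langle\psi\,o\,\Pi\boldsymbol x\rangle=-\kappa\,\Gamma\,\Pi\boldsymbol A,\qquad
\Gamma=\Pr(|s|\le4\theta\mid v=0)-2e^{-a^2/2}\Pr(|s|\le4\theta\mid v=a). \tag{4.5}
$$

Given $v$, the variable $s$ has mean $v\,\boldsymbol J\cdot\boldsymbol A$ and standard deviation $|\Pi\boldsymbol A|\le\theta$. Also $a\,\boldsymbol J\cdot\boldsymbol A\ge14\theta$. Chebyshev's inequality yields

$$
1\ge\Gamma\ge\tfrac{15}{16}-\tfrac2{100}>\tfrac9{10}.
$$

Since $1-\boldsymbol J\cdot\boldsymbol A\le\theta^2/2\le\theta/20$, we obtain

$$
|\boldsymbol J-\boldsymbol S/\kappa-\boldsymbol A|\le(1-\boldsymbol J\cdot\boldsymbol A)+(1-\Gamma)\theta+\frac\theta{10}\le\frac\theta4 .
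$$

Normalization at most doubles the distance to a unit vector. Hence $|\boldsymbol J_{\rm new}-\boldsymbol A|\le\theta/2$.

*Start for $a\neq a_c$.* Apply (3.1) to the first $m_0=t_0N$ examples. By (B.2), the projection of $\boldsymbol Y-\kappa rm_0\boldsymbol A$ on a fixed unit vector exceeds $15\sqrt{m_0N}$ with probability at most $e^{-3N}$. Using a $1/2$-net, except with probability $e^{-N}$,

$$
\left|\frac{\boldsymbol H}{\kappa rm_0}-\boldsymbol A\right|\le\frac{30/\sqrt{t_0}+4W/t_0}{\kappa|r|}.
$$

If $t_0$ is a sufficiently large multiple of $T$, then $\operatorname{sgn}(r)\boldsymbol H/|\boldsymbol H|$ lies within $\theta_0$ of $\boldsymbol A$.

*Start for $a=a_c$.* Apply Theorem 1 with $\varepsilon=c_a\theta_0/5$ to the rules $F_{\boldsymbol J}$, where $\boldsymbol J$ ranges over a $(2\varepsilon/9)$-net. Here $\ln|\mathcal F|\le CN$. By (2.6), $CN$ examples give a vector within $\theta_0$ of $\boldsymbol A$, except with probability $CKe^{-cN}$.

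*Iteration.* Run (4.3) with $\theta=\theta_0,\theta_0/2,\dots$, and stop updating once $\theta<C/N$. The stage lengths grow geometrically, so the stage with parameter $\theta$ ends within $CN/\theta$ steps. This gives (4.2), by (2.6); during the start, (4.2) is trivial. There are $O(\ln N)$ stages and $O(N^2)$ examples in all. The total failure probability, including that of Lemma 1, is therefore at most $CKe^{-cN}$. The operation count is read off from (4.3). ∎

If the student must remain a simple perceptron, as in ref. [5], the theorem removes the transient character of the minimum.

**Corollary.** *Let $\boldsymbol n$ be a uniformly random unit vector orthogonal to $\boldsymbol J^m$, and let the student use the simple perceptron with weights $R_*\boldsymbol J^m+\sqrt{1-R_*^2}\,\boldsymbol n$. On the event (4.2), its error, averaged over $\boldsymbol n$, exceeds the fundamental minimum by at most*

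$$
C\left(\hat t^{-4}+N^{-1}\hat t^{-2}\right)\quad(a<a_2),\qquad\quad C\,\hat t^{-1}\quad(a\ge a_2). \tag{4.6}
$$

*Proof.* Put $\theta=|\boldsymbol J^m-\boldsymbol A|$. For $a<a_2$ the minimum is interior, so $E(R)-E(R_*)\le C(R-R_*)^2$. The difference

$$
R-R_*=-R_*\theta^2/2+\sqrt{1-R_*^2}\,\boldsymbol n\cdot\boldsymbol A
$$

has mean square at most $\theta^4/4+\theta^2/(N-1)$. For $a\ge a_2$, (2.5) shows that $E$ is Lipschitz as a function of the angle $\arccos R$. ∎

By comparison, (3.2) shows that the Hebbian student overshoots the minimum for $a<a_2$ and misses it for $a_2<a\le a_c$. For $a>a_c$ it approaches the minimum only as $t^{-1/2}$.

Finally, we show that the rate is optimal and that the teachers' motion is necessary.

**Theorem 3.** *Let the true teacher be (2.4), with $\boldsymbol A$ uniform on the sphere.*

*(i) For any learner that receives $m\ge N$ examples with their true labels,*

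$$
\Pr\left(\epsilon\le\frac{c_a}{6e^2t}\right)\le3e^2t\,e^{-N}. \tag{4.7}
$$

*(ii) Suppose the ensemble teachers are trained from independent isotropic initial vectors and are frozen before the student starts. Let $\boldsymbol A_\parallel$ be the projection of $\boldsymbol A$ on their span. Then every student, at every time, satisfies*

$$
\langle\epsilon\rangle\ge c_a\left\langle\sqrt{1-|\boldsymbol A_\parallel|^2}\right\rangle. \tag{4.8}
$$

*Proof.* (i) This is a standard counting argument; compare ref. [14]. Fix the inputs and the learner's randomness. The labels are determined by the cell of $\boldsymbol A$ in an arrangement of $3m$ affine hyperplanes, which has at most $(3et)^N$ cells. The learner therefore has at most this many possible outputs.

By (2.6) and the triangle inequality, the vectors $\boldsymbol A$ for which a given output has error at most $c_a\delta/2$ form a set of diameter at most $\delta$. For $\delta<1$, such a set lies in a cap of spherical measure at most $\delta^{N-1}$. Taking $\delta=1/(3e^2t)$ and multiplying by $(3et)^N$ gives (4.7).

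(ii) The joint law of $\boldsymbol A$ and the teachers is invariant under orthogonal maps. Given the teachers, $\boldsymbol A$ and $\boldsymbol A'=2\boldsymbol A_\parallel-\boldsymbol A$ thus have the same law, and the student's data are independent of $\boldsymbol A$. The student's mean errors against $\boldsymbol A$ and $\boldsymbol A'$ are therefore equal. By (2.6) and the triangle inequality, the two errors sum to at least

$$
c_a|\boldsymbol A-\boldsymbol A'|=2c_a\sqrt{1-|\boldsymbol A_\parallel|^2}.
$$

Averaging gives (4.8). ∎

A learner with true labels can simulate the ensemble teachers. Part (i) therefore applies to every student of randomly initialized teachers, if $m$ also counts the teachers' warm-up examples.

In the steady state of ref. [5], part (ii) has

$$
|\boldsymbol A_\parallel|^2=\frac{Kr^2}{1+(K-1)q}\le \frac{r^2}{q}<1 .
$$

Frozen teachers thus impose a positive error floor that does not vanish as $K$ grows, whereas one mobile teacher gives the same order of learning curve as the true teacher.

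## 5. Conclusion

We have shown that perceptrons which keep learning an unlearnable rule pass that rule on through their binary outputs. For the non-monotonic true teacher, a student attains the optimal order $1/t$, even when its teachers perform at chance level. A simple-perceptron student converges to its fundamental minimum for every threshold, without true labels to tell it when to stop. Together with (3.2), this answers the questions on the time of the minimum and on stopping raised in ref. [5].

The results have some limitations. Our student buffers $O(N)$ inputs, unlike the Hebbian and perceptron students, and the constants are large and not optimized. The rate is proved for $t\le N$, which covers every fixed $t$ in the thermodynamic limit; afterwards the guarantee stays at $O(1/N)$. Theorem 1, and hence the start at the single threshold $a=a_c$, uses exhaustive search. The method also relies on the student sharing the teachers' inputs, as it does in ref. [5]. The optimal rate without shared inputs remains open.

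## Appendix A: Derivation of the bounds for the ensemble teachers

We prove Lemma 1. Fix a teacher and omit its index. Put $D=-f\,\boldsymbol B\cdot\boldsymbol x/|\boldsymbol B|$. An update occurs only on a mistake, so $D\ge0$ and $\langle D^2\rangle_m\le1$. By (2.3), $\langle D\rangle_m\ge\gamma$. Hence

$$
\langle e^{-\gamma D}\rangle_m\le1-\gamma^2+\gamma^2/2\le e^{-\gamma^2/2}.
$$

Let $s=\gamma^2/16$ and $V_m=\exp(sN|\boldsymbol B^m|^2)$. We have

$$
N\bigl(|\boldsymbol B^{m+1}|^2-|\boldsymbol B^m|^2\bigr)\le-2|\boldsymbol B^m|D+\frac{|\boldsymbol x|^2}N,
\qquad
\langle e^{2s|\boldsymbol x|^2/N}\rangle=\Bigl(1-\frac{4s}N\Bigr)^{-N/2}\le e^{4s}.
$$

If $|\boldsymbol B^m|\ge4/\gamma$, the Cauchy–Schwarz inequality gives $\langle V_{m+1}\rangle_m\le e^{-\gamma^2/4+2s}V_m=e^{-2s}V_m$. Otherwise $\langle V_{m+1}\rangle_m\le e^{sN(4/\gamma)^2+2s}$. Thus

$$
\langle V_{m+1}\rangle\le e^{-2s}\langle V_m\rangle+e^{sN(4/\gamma)^2+2s}.
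$$

It follows that $\langle V_m\rangle\le Ce^{sN(W^2-1)}$ for all $m$, and so $\Pr(|\boldsymbol B^m|>W)\le Ce^{-sN}$.

For the norm to fall below $1/N$ for the first time, the input must lie within distance $1$ of $N\boldsymbol B$ or $-N\boldsymbol B$. This has probability at most $2\cdot2^N(2\pi)^{-N/2}=2\kappa^N$ per step.

For the inputs and an $L\times N$ block matrix $G$, we use the standard Gaussian bounds [13, 15]

$$
\Pr\bigl(\bigl||\boldsymbol x|^2/N-1\bigr|>1/T\bigr)\le2e^{-N/(8T^2)},\qquad
\Pr\bigl(\|G\|>\sqrt L+\sqrt N+u\bigr)\le e^{-u^2/2},
$$

with $u=\sqrt L$. A union bound over steps, blocks and teachers completes the proof. ∎

## Appendix B: Derivation of the estimate for the student

We prove Lemma 2, conditionally on the history before the first block. Steps within a block are numbered $j=0,\dots,L-1$. We write

$$
h_j=h(\boldsymbol x^j),\quad \boldsymbol\mu=\langle h\boldsymbol x\rangle,\quad
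\boldsymbol\pi_j=h_j\boldsymbol x^j-\boldsymbol\mu,\quad
\boldsymbol P_j=\sum_{i<j}\boldsymbol\pi_i,\quad \boldsymbol Y_j=\sum_{i<j}\tilde o^i\boldsymbol x^i .
$$

The symbol $\sum_{\beta,j}$ denotes a sum over all $M$ examples. Errors are measured in units of $\Omega=pM/T$. Put $D_0=9T+W$ and $Q=72D_0^2$. The precise hypothesis we use is $pN\ge27TQ\Lambda^2$.

**Elementary bounds.** For $|\lambda|\le1$ we have $e^{\lambda V}-1-\lambda V\le\lambda^2\mathbf 1_{V\ne0}e^{|V|}$. Therefore

$$
\langle e^{\lambda(V-\langle V\rangle)}\rangle\le\exp\bigl(\lambda^2\langle\mathbf 1_{V\ne0}e^{|V|}\rangle\bigr)\qquad(|\lambda|\le1). \tag{B.1}
$$

If $|V|\le3|\boldsymbol z\cdot\boldsymbol x|$ for a fixed vector $\boldsymbol z$, symmetrization and convexity give, for all $\lambda$,

$$
\langle e^{\lambda(V-\langle V\rangle)}\rangle\le\langle\cosh2\lambda V\rangle\le e^{18\lambda^2|\boldsymbol z|^2}. \tag{B.2}
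$$

From (3.5), the Cauchy–Schwarz inequality and $|h|\le2+h^2/8$,

$$
\langle e^{h^2/8}\rangle\le1+p,\qquad |\boldsymbol\mu|^2\le\langle h^2\rangle\le8p,\qquad
\langle|h|\rangle\le3p,\qquad\langle\mathbf 1_{h\ne0}e^{|h|}\rangle\le e^2p .
$$

Put $\nu_*=\kappa/(2NW)$. Chernoff's bound, with the first of these inequalities or with (B.1), shows that except with probability $Ce^{-cpM}$,

$$
\begin{gathered}
\sum_{\beta,j}h_j^2\le16pM,\qquad\sum_{\beta,j}|h_j|\le4pM,\qquad
\Bigl|\sum_{\beta,j}h_j\tilde o^j-M\langle ho\rangle\Bigr|\le\Omega,\\
\sum_{\beta,j}(1-\nu_*)^{L-1-j}|h_j|\le(8W+1)\Omega .
\end{gathered} \tag{B.3}
$$

For the third bound we apply (B.1) conditionally to $V=h_j\tilde o^j/3$. For the fourth we use that the mean is at most $3pn/\nu_*\le8W\Omega$.

On $\mathcal G_m$, the operator-norm bound and $pN^2\ge72T^2$ also give

$$
\frac1N\sum_{\beta,j}|\boldsymbol\mu\cdot\boldsymbol x^j|\le\frac{3M\sqrt{8p}}N\le\Omega . \tag{B.4}
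$$

**Two kinds of martingale.** Consider processes $U_j$ that restart from zero in each block and have increments of one of the forms

$$
\text{(I)}\quad\boldsymbol\pi_j\cdot\boldsymbol\alpha_j,\qquad\qquad
\text{(II)}\quad\frac1N\bigl(\phi_j\boldsymbol x^j-\langle\phi_j\boldsymbol x^j\rangle_j\bigr)\cdot\boldsymbol P_j .
$$

In (I), $\boldsymbol\alpha_j$ is determined before step $j$, and $|\boldsymbol\alpha_j|\le D_0$ on $\mathcal G_m$. We replace it by zero whenever this bound fails, which changes nothing on $\mathcal G_m$. In (II), $\phi_j$ is determined at step $j$, and $|\phi_j|\le3$.

We claim that each such process satisfies

$$
\sum_\beta\max_{0\le j\le L}|U_j|\le\Omega \tag{B.5}
$$

whenever $\mathcal G_m$ and (B.3) hold, except with probability $e^{-cpM/\Lambda^2}$.

For $|\lambda|\le1/(4D_0\Lambda)$, both types obey $\langle e^{\lambda(U_{j+1}-U_j)}\rangle_j\le e^{\lambda^2q_j}$:

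- For (I), $q_j=16D_0^2\Lambda^2p$. This follows from (3.5) and (B.1) with $V=h_j\,\boldsymbol\alpha_j\cdot\boldsymbol x^j/(4D_0\Lambda)$.
- For (II), $q_j=18|\boldsymbol P_j|^2/N^2$, by (B.2).

On $\mathcal G_m$ we have $|\boldsymbol P_j|^2\le18L\sum_{i<L}h_i^2+16pL^2$. With (B.3), this gives $\sum_{\beta,j}q_j\le5472\,T^2pM$ for type (II). For both types, therefore, $\sum_{\beta,j}q_j\le Q\Lambda^2pM$.

Take $\lambda=1/(3TQ\Lambda^2)$, and define for each block

$$
Z_\beta=\max_{j,\pm}\Bigl(\pm\lambda U_j-\lambda^2\sum_{i<j}q_i\Bigr)\ge0 .
$$

The maximal inequality for nonnegative supermartingales gives $\Pr(Z_\beta\ge u)\le2e^{-u}$, conditionally on the earlier blocks. The conditional mean of $e^{Z_\beta/2}$ is thus at most $3$. By Markov's inequality, $\sum_\beta Z_\beta\le3n+2u$ except with probability $e^{-u}$. In that case

$$
\sum_\beta\max_j|U_j|\le\lambda Q\Lambda^2pM+\frac{3n}\lambda+\frac{2u}\lambda .
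$$

Choose $u=\lambda\Omega/6$. The first and third terms equal $\Omega/3$. The second is at most $\Omega/3$ because $pN\ge27TQ\Lambda^2$. This proves (B.5).

We use (B.5) for $2K+5$ processes below. From now on we assume that it holds for all of them, together with $\mathcal G_m$ and (B.3).

**The main term.** By (3.1), the contribution of one block to $MS(h)$ is

$$
\frac{\boldsymbol P_L\cdot\boldsymbol H}N=\frac{\boldsymbol P_L\cdot\boldsymbol Y_L}N+2\boldsymbol P_L\cdot\bar{\boldsymbol B}^0-2\boldsymbol P_L\cdot\bar{\boldsymbol B}^L . \tag{B.6}
$$

Splitting the first product into diagonal and off-diagonal parts gives

$$
\frac{\boldsymbol P_L\cdot\boldsymbol Y_L}N=
\sum_j\frac{\tilde o^j\boldsymbol\pi_j\cdot\boldsymbol x^j}N
+\sum_j\boldsymbol\pi_j\cdot\frac{\boldsymbol Y_j}N
+\sum_j\frac{(\tilde o^j\boldsymbol x^j-\kappa\boldsymbol b)\cdot\boldsymbol P_j}N
+\frac\kappa N\sum_j\boldsymbol b\cdot\boldsymbol P_j .
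$$

We sum the four terms over the blocks.

- The first differs from $\sum_{\beta,j}h_j\tilde o^j$ by at most $12\Omega+3\Omega$, by $\mathcal G_m$, (B.3) and (B.4). It is therefore within $16\Omega$ of $M\langle ho\rangle$.
- The second is of type (I), since $|\boldsymbol Y_j|\le9L$ on $\mathcal G_m$.
- The third is of type (II).
- The fourth is bounded in each block by $\max_j|T\boldsymbol b\cdot\boldsymbol P_j|$, the maximum of a process of type (I).

The term $\boldsymbol P_L\cdot\bar{\boldsymbol B}^0$ is also of type (I). Hence the first two terms of (B.6), summed over the blocks, are within $21\Omega$ of $M\langle ho\rangle$.

**The boundary term.** The last term of (B.6) requires the teachers' restoring force. Fix a teacher, and put $X_j=\boldsymbol P_j\cdot\boldsymbol B^j$ and $\nu_j=\kappa/(2N|\boldsymbol B^j|)$. Equations (2.1) and (2.3) give the exact recursion

$$
X_{j+1}=(1-\nu_j)X_j+(U_{j+1}-U_j)+\frac\kappa{2N}\boldsymbol b\cdot\boldsymbol P_j+\frac{f^j\boldsymbol\pi_j\cdot\boldsymbol x^j}N,\qquad X_0=0 . \tag{B.7}
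$$

Here $U$ is the sum of a type (I) process with $\boldsymbol\alpha_j=\boldsymbol B^j$ and a type (II) process with $\phi_j=f^j$.

On $\mathcal G_m$ we have $\nu_*\le\nu_j<1$. In the solution $X_L$ of (B.7), the source at step $j$ has weight $\omega_j=\prod_{i=j+1}^{L-1}(1-\nu_i)$. These weights depend on the future. On every trajectory in $\mathcal G_m$, however, they increase with $j$ and satisfy $0\le\omega_j\le(1-\nu_*)^{L-1-j}$. Summation by parts therefore gives

$$
\Bigl|\sum_j\omega_j(U_{j+1}-U_j)\Bigr|\le2\max_j|U_j| .
$$

Using also $\sum_j\omega_j\le2NW/\kappa$ and $|\boldsymbol x^j|^2\le2N$, we find

$$
|X_L|\le2\max_j|U_j|+\max_j|W\boldsymbol b\cdot\boldsymbol P_j|+2\sum_j(1-\nu_*)^{L-1-j}|h_j|+\frac1N\sum_j|\boldsymbol\mu\cdot\boldsymbol x^j| .
$$

By (B.3)–(B.5), $\sum_\beta|X_L|\le(16W+8)\Omega$ for every teacher. Averaging over the teachers and inserting the result in (B.6), we conclude that

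$$
|S(h)-\langle ho\rangle|\le\frac{(32W+37)\,p}{T}\le\frac{\kappa p}{100}.
$$

The exceptional events have total probability at most $CKe^{-cpM/\Lambda^2}$. ∎

## Appendix C: Derivation of the Gaussian averages and the Hebbian dynamics

Consider two $\pm1$-valued step functions, with jumps $2s_i$ at $c_i$ and $2s'_j$ at $c'_j$. Apply them to standard Gaussian variables with correlation $\cos\vartheta$. Plackett's identity [16] states that the derivative of a Gaussian quadrant probability with respect to the correlation is the density at the corner. It follows that the disagreement probability $d(\vartheta)$ obeys

$$
d'(\vartheta)=\frac1\pi\sum_{i,j}s_is'_j\exp\left[-\frac{c_i^2-2c_ic'_j\cos\vartheta+c_j'^2}{2\sin^2\vartheta}\right]. \tag{C.1}
$$

The pair $(\sigma,\operatorname{sgn})$ gives (2.5). For the pair $(\sigma,\sigma)$, we have $d(0)=0$, $|d'|\le9/\pi$ and $d'(0+)=(1+2e^{-a^2/2})/\pi>0$. Moreover, $d$ is continuous and positive on $(0,\pi]$. Since $|\boldsymbol J-\boldsymbol A|\le\vartheta\le(\pi/2)|\boldsymbol J-\boldsymbol A|$, this proves (2.6).

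We next derive (3.2), under the assumptions stated there. Let $\perp$ denote the component orthogonal to $\boldsymbol A$. In the steady state, $\langle y\boldsymbol x\rangle=2\bar{\boldsymbol B}/\tau$ and $\langle\bar f\boldsymbol x\rangle_\perp=-\bar{\boldsymbol B}_\perp/\tau$. Thus $\boldsymbol A\cdot\boldsymbol J=\eta\kappa rt$. With $X=\boldsymbol J_\perp\cdot\bar{\boldsymbol B}_\perp$, the update rules give

$$
\begin{aligned}
\frac{d|\bar{\boldsymbol B}_\perp|^2}{dt}&=-\frac2\tau|\bar{\boldsymbol B}_\perp|^2+\langle\bar f^2\rangle=0,\\
\frac{dX}{dt}&=-\frac X\tau+\frac{2\eta}\tau|\bar{\boldsymbol B}_\perp|^2+\eta\langle\bar y\bar f\rangle,\\
\frac{d|\boldsymbol J_\perp|^2}{dt}&=\frac{4\eta}\tau X+\eta^2 .
\end{aligned} \tag{C.2}
$$

By the first equation, the source term in the second is

$$
\eta\langle\bar f(\bar f+\bar y)\rangle=\frac\eta4\bigl(1-\langle\bar y^2\rangle\bigr)=\frac{\eta\Delta}4 .
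$$

Since $X(0)=0$, we obtain

$$
\frac{d|\boldsymbol J_\perp|^2}{dt}=\eta^2\bigl[1+\Delta(1-e^{-t/\tau})\bigr].
$$

Integration from $|\boldsymbol J_\perp|^2=1$ gives (3.2). The derivative just found is positive and concave, so $t\,d|\boldsymbol J_\perp|^2/dt<2|\boldsymbol J_\perp|^2$. The right side of (3.2) therefore decreases strictly from infinity to zero, and the time of the minimum is unique.

## References

1. S. Miyoshi and M. Okada: arXiv:physics/0509050.
2. M. Urakami, S. Miyoshi and M. Okada: arXiv:cs/0612117.
3. H. Utsumi, S. Miyoshi and M. Okada: J. Phys. Soc. Jpn. **76** (2007) 114001.
4. K. Hara and S. Miyoshi: arXiv:1608.06562.
5. T. Hirama and K. Hukushima: arXiv:0805.1480.
6. J. Inoue, H. Nishimori and Y. Kabashima: J. Phys. A **30** (1997) 3795.
7. J. Inoue and H. Nishimori: arXiv:cond-mat/9703019.
8. A. Gelfand, Y. Chen, L. van der Maaten and M. Welling: Adv. Neural Inf. Process. Syst. **23** (2010) 694.
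9. A. Salem, A. Bhattacharya, M. Backes, M. Fritz and Y. Zhang: arXiv:1904.01067.
10. F. Behrens and L. Zdeborová: arXiv:2506.14457.
11. L. Devroye and G. Lugosi: *Combinatorial Methods in Density Estimation* (Springer, 2001).
12. M.-F. Balcan, A. Broder and T. Zhang: Proc. COLT (2007) 35.
13. R. Vershynin: *High-Dimensional Probability* (Cambridge University Press, 2018).
14. P. M. Long: IEEE Trans. Neural Networks **6** (1995) 1556.
15. M. J. Wainwright: *High-Dimensional Statistics* (Cambridge University Press, 2019).
16. R. L. Plackett: Biometrika **41** (1954) 351.
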